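# When Can Feedback Be Differenced Out? A Converse to Quasi-Differencing in Nonlinear Panel Data Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In short panels with predetermined covariates, additive fixed effects can be removed by differencing and multiplicative ones by quasi-differencing. We prove a converse for single-index models with unrestricted feedback. For a general outcome distribution, either a two-period quasi-difference exists or the information for the slope is zero at every panel length. For normal, Poisson and finitely-valued outcomes with continuous covariates, a quasi-difference exists if and only if some transformation of the outcome has a mean that is linear or exponential in the index. We then determine what can be learned in other cases. With finitely-valued outcomes the slope is not point-identified at any panel length. With normal or Poisson outcomes and any meromorphic link other than the linear and exponential ones, the minimax rate is $\exp\{-\Theta(\log N/\log\log N)\}$ at every panel length. This is slower than any power of $N$, even in models that are root-$N$ estimable under strict exogeneity.

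**JEL Codes:** C14, C23

**Keywords:** Sequential Exogeneity, Feedback, Panel Data, Quasi-Differencing, Information Bounds, Minimax Rates.

---

Suppose that $N$ randomly sampled units are each observed for a fixed number $T$ of periods. The distribution of the outcome $Y_{it}$ depends on an index $A_i+X_{it}^\top\theta$, where $X_{it}$ is observed and $A_i$ is not. The covariates may depend in any way on $A_i$ and on past outcomes and covariates. For which outcome distributions can $\theta$ be estimated?

Two answers are classical. If the mean of the outcome is linear in the index, one takes first differences and uses lagged instruments (Anderson and Hsiao, 1981; Arellano and Bond, 1991). If it is exponential, one quasi-differences (Chamberlain, 1992, 2022; Wooldridge, 1997). Arellano and Honoré (2001) singled out the treatment of feedback as the main gap in nonlinear panel data analysis. Bonhomme (2025) surveys the work done since.

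Bonhomme, Dano and Graham (2025, henceforth BDG) characterize all feedback and heterogeneity robust (FHR) moment functions as the solutions of $T$ integral equations. They show that these functions determine the information bound, and they solve the equations in several examples. Their characterization leaves open which models have an informative solution, and whether a longer panel can create one. For nonlinear regression they propose regularized moments, and leave the properties of the resulting estimators as an open question.

This paper answers these questions for index models, in three steps.

First, for a general outcome distribution, whether the information can be positive is decided by a condition on a single period. When the condition holds, two periods suffice. When it fails, no number of periods does.

Second, we solve that condition for normal and Poisson outcomes with an arbitrary smooth increasing link, and for finitely-valued outcomes with analytic probabilities. Up to a transformation of the outcome, *the two classical cases are the only ones*.

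Third, we measure the cost of being outside these cases. Finitely-valued outcomes lose point-identification. For normal and Poisson outcomes with the usual nonlinear links, no estimator converges at a polynomial rate. A two-period instrumental variables estimator attains the best possible rate, up to the constant in the exponent.

| Outcome | Link or model | Conclusion for every fixed $T\ge2$ |
|---|---|---|
| Normal, Poisson | $s$, $e^s$, $\log(1+e^s)$, $s^{1/n}$ | Two-period moment restrictions |
| Normal, Poisson | Logistic, probit, complementary log-log, nonlinear polynomial | Rate $\exp\{-\Theta(\log N/\log\log N)\}$ |
| Finite | Linear probability, exponential | Two-period moment restrictions |
| Finite | Binary, ordered or binomial logit and probit | No point-identification |

The closest earlier result is due to Bonhomme, Dano and Graham (2023). With a binary outcome and a binary covariate, they show that point-identification fails for every $T$ unless a one-period linear dependence condition holds. Our first step extends their backward induction to general outcomes. The classification and the rates are the main contributions here, and they need different arguments.

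Under strict exogeneity, the analogous classification is Chamberlain's (2010) theorem that the logit is the only two-period binary choice model with positive information. In that setting longer panels do create new moment restrictions (Davezies, D'Haultfœuille and Mugnier, 2023; Honoré and Weidner, 2025). Botosaru, Loh and Muris (2026) and Chesher, Rosen and Zhang (2026) characterize identified sets under feedback.

Section 1 describes the model. Sections 2, 3 and 4 present the three steps. Proofs are in the appendices.

**Notation.** We drop the unit subscript and write $Z^t=(X_1,Y_1,\dots,X_t,Y_t)$. Primes denote derivatives. A function is *entire* if it is holomorphic on $\mathbb C$, and *meromorphic* if it is a ratio of entire functions. Constants $C$ may change from line to line. They may depend on the model, on $T$ and on the population parameters, but never on $N$ or on the degree $k$ introduced below.

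## 1 Index models with feedback

### 1.1 Setup

Given $(Z^{t-1},X_t,A)$, the outcome $Y_t$ has a known density $f(\cdot\mid S_t)$ with respect to a $\sigma$-finite measure $\mu$, where $S_t=A+X_t^\top\theta$. The joint density of $(Z^T,A)$ is

$$
\pi(x_1,a)\prod_{t=2}^T g_t(x_t\mid z^{t-1},a)\prod_{t=1}^T f(y_t\mid a+x_t^\top\theta). \tag{1}
$$

The effect $A$ lies in a nondegenerate compact interval $\mathcal A$. The covariates lie in a compact convex set $\mathcal X\subset\mathbb R^K$ with nonempty interior. Densities on $\mathcal X$ and $\mathcal A$ are taken with respect to uniform distributions, and $\langle\cdot\rangle$ denotes the uniform average over $(x,a)$.

The nuisance parameter is $\omega=(\pi,g_2,\dots,g_T)$. We call it *regular* if these densities are bounded away from zero and infinity. Population values are $(\theta_0,\omega_0)$. Let $J_0$ be the range of $a+x^\top\theta_0$, and let $J$ be a compact interval containing $J_0$ in its interior.

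**Assumption 1.1.** For each $y$, the function $s\mapsto f(y\mid s)$ is positive and continuously differentiable on $J$. With $\ell(y\mid s)=\partial_s\log f(y\mid s)$, the Fisher information $\int\ell^2f\,d\mu$ is finite and continuous on $J$.

We maintain this assumption throughout.

**Example 1 (Normal and Poisson outcomes).** The outcome has distribution $Q_{m(s)}$, where $Q_\tau$ is $\mathcal N(\tau,\sigma^2)$ or $\mathrm{Poisson}(\tau)$. We call $m$ the link. It is continuously differentiable with $m'>0$ on $J$, and it is positive in the Poisson case. We write $w=m^{-1}$.

**Example 2 (Finitely-valued outcomes).** The outcome takes finitely many values, with probabilities that are positive and real-analytic on $J$.

### 1.2 The goal: information and attainable precision

The information $\mathcal I(\theta_0,\omega_0)$ is the variance of the residual from projecting the score for $\theta$ on the closed linear span of the nuisance scores. To study cases where it vanishes, define the local minimax risk

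$$
r_N(\rho)=\inf_{\widehat\theta}\ \sup_{\|\theta-\theta_0\|\le\rho,\ \|\omega-\omega_0\|_\infty\le\rho}\mathbb E_{\theta,\omega}\|\widehat\theta-\theta\|.
$$

Here $\rho>0$ is fixed. It is small enough that every such $\omega$ is regular and every index lies in $J$.

A lower bound on $r_N(\rho)$ also applies to any larger model. In particular, it applies when unbounded supports, lagged outcomes, time effects or an unknown error distribution are allowed.

## 2 Two periods or never

For a function $h(y)$, write $\bar h(s)=\int h(y)f(y\mid s)\,d\mu(y)$. For a function $\eta(y,x)$, write $\eta_x=\eta(\cdot,x)$ and

$$
\|\eta\|^2=\Big\langle\int\eta(y,x)^2f(y\mid a+x^\top\theta)\,d\mu(y)\Big\rangle .
$$

**Definition 2.1.** The model *admits a quasi-difference* at $\theta$ if there is a function $\eta$ with $\|\eta\|<\infty$ such that

$$
\bar\eta_x(a+x^\top\theta)=b(a)\quad\text{for almost all }(x,a), \tag{2}
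$$

where $b$ is not almost everywhere constant.

In words, some nonconstant function of the fixed effect has a one-period unbiased estimator at every covariate value. As BDG note in their Section 2.2, it follows that

$$
q(X_1)\,[\eta(Y_2,X_2)-\eta(Y_1,X_1)] \tag{3}
$$

is an FHR moment function for any bounded instrument $q$. They also point out that moments of this form do not exhaust the FHR class. Nevertheless, these moments decide whether that class is informative.

**Theorem 2.1 (Two periods or never).**

*(A) Suppose the model admits no quasi-difference at $\theta_0$. Then, for every $T\ge2$ and every regular $\omega_0$, we have $\mathcal I(\theta_0,\omega_0)=0$, and $\sqrt N\,r_N(\rho)\to\infty$ for every $\rho$.*

*(B) Suppose it admits one. Then, for every $T\ge2$, the matrix $\mathcal I(\theta_0,\omega_0)$ is nonsingular for all $\omega_0$ in a set that is open and dense, in the supremum norm, among regular nuisance parameters.*

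To understand Part (A), fix the history up to period $T-1$. Robustness to feedback requires that the last-period mean of a moment function not depend on $X_T$. If no quasi-difference exists, that mean cannot depend on $A$ either. It is then a function of the observed history alone, and the argument can be repeated one period earlier. Every FHR moment is therefore a sum of terms that have mean zero within a single period. Such terms cannot distinguish a change in $X_t^\top\theta$ from a change in $A$.

## 3 Models that admit a quasi-difference

### 3.1 Main characterization

**Definition 3.1.** The model is *additive* if some function $h(y)$ with $\|h\|<\infty$ at $\theta_0$ satisfies $\bar h(s)=s$ on $J_0$. It is *multiplicative* if some such function satisfies $\bar h(s)=e^{\kappa s}$ on $J_0$, with $\kappa\ne0$. Both $h$ and $\kappa$ may be complex.

In an additive model, $h(y)-x^\top\theta_0$ satisfies (2). In a multiplicative model, the real or the imaginary part of $e^{-\kappa x^\top\theta_0}h(y)$ does. The moments (3) are then those of Arellano and Bond, or of Chamberlain and Wooldridge, applied to $h(Y_t)$.

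**Theorem 3.1 (Converse to quasi-differencing).** *Let $\theta_0\neq0$.*

*(A) In Examples 1 and 2, the model admits a quasi-difference at $\theta_0$ if and only if it is additive or multiplicative.*

*(B) In Example 1, this requires that $w$, or $e^{\kappa w}$ for some real $\kappa\ne0$, extend from $m(J_0)$ to an entire function $G$. Conversely, such an extension suffices if $\log\max_{|\tau|\le r}|G(\tau)|=o(r^2)$.*

Combined with Theorem 2.1, this shows that every other model in the two classes has zero information, whatever the length of the panel.

The argument for Example 1 runs as follows. A function of a normal or Poisson mean that has an unbiased estimator with finite variance is entire; see Stefanski (1989) for the normal case. Condition (2) thus requires $\tau\mapsto b(w(\tau)-u)$ to be entire for a continuum of shifts $u$. Any singularity of $b$ would move with $u$, so $b$ has none. A singularity of $w$ must then be cancelled by $b$ for all $u$ at once. This is possible only if it is logarithmic and $b$ is periodic, in which case an exponential of $w$ is entire.

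### 3.2 Examples

**Example 1 (Continued).** The link $m(s)=\log(1+e^s)$ is multiplicative, since $e^s=e^{m(s)}-1$. One can take $h(y)=2^y-1$ for Poisson outcomes and $h(y)=e^{y-\sigma^2/2}-1$ for normal outcomes. The power link $m(s)=s^p$, with $p>0$ and positive indices, admits a quasi-difference exactly when $1/p$ is an integer.

**Example 2 (Continued).** The linear probability model is additive. The exponential binary choice model of Al-Sadoon, Li and Pesaran (2017) is multiplicative. Suppose instead that the probabilities are analytic on $\mathbb R$ and converge as $s\to+\infty$, as in binary, ordered and binomial logit or probit models. Then every $\bar h$ is bounded on $\mathbb R$ and has a limit at $+\infty$, so it equals neither $s$ nor $e^{\kappa s}$.

**Remark 3.1 (Scope).** Theorem 3.1 needs both the restriction on the outcome family and the continuity of the covariate.

In normal regression censored at zero, the trimming idea of Honoré and Hu (2004) gives the quasi-difference $\mathbf 1\{y-x^\top\theta_0>c\}$ for any $c\ge\max_x(-x^\top\theta_0)$. That model is neither additive nor multiplicative.

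With a binary covariate and $m(s)=s^2$, the function $b(a)=\cos(\pi a/\theta_0)$ satisfies (2), because $\cos(\pi\sqrt\tau/\theta_0)$ is entire of order $1/2$.

## 4 Identification and estimation without a quasi-difference

Zero information rules out the parametric rate. It does not say whether $\theta$ is identified, or whether a slightly slower rate is available.

**Theorem 4.1 (The cost of feedback).** *Let $T\ge2$ and $\theta_0\ne0$, and let $\omega_0$ be regular.*

*(A) In Example 2, suppose the model is neither additive nor multiplicative. For every $\rho$ there is $\delta>0$ with the following property. Whenever $\|\theta-\theta_0\|\le\delta$, there is a regular $\omega$ with $\|\omega-\omega_0\|_\infty\le\rho$ such that $(\theta,\omega)$ and $(\theta_0,\omega_0)$ give the same distribution of $Z^T$.*

*(B) In Example 1, suppose $m$ extends to a meromorphic function on $\mathbb C$ that is not of the form $\alpha+\beta s$ or $\alpha+\beta e^{\kappa s}$. For every $\rho$ there is $c_1<\infty$ such that, for large $N$,*

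$$
r_N(\rho)\ge\exp\Big(-c_1\frac{\log N}{\log\log N}\Big).
$$

*(C) In the setting of (B), suppose $\mathbb E_{\theta_0,\omega_0}[q(X_1)(X_2-X_1)^\top]$ is nonsingular for some bounded $q:\mathcal X\to\mathbb R^K$. For small $\rho$ there is $c_2>0$ such that, for large $N$,*

$$
r_N(\rho)\le\exp\Big(-c_2\frac{\log N}{\log\log N}\Big).
$$

Parts (A) and (B) hold around every regular data generating process, including those in which feedback happens to be absent. We do not determine the constant in the exponent, or the rate for links that are not meromorphic.

The estimator behind Part (C) uses two periods. Let $w_k$ be the best uniform approximation of $w$ on $m(J)$ by a polynomial of degree at most $k$. Obtain $h_k(y)$ from $w_k(\tau)$ by replacing each $\tau^j$ with its unbiased estimator. This is $y(y-1)\cdots(y-j+1)$ for Poisson outcomes, and the Hermite polynomial $\sigma^j\mathrm{He}_j(y/\sigma)$ for normal outcomes. With $k=\lfloor\log N/(2\log\log N)\rfloor$, set

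$$
\widehat\theta=\Big[\sum_{i}q(X_{i1})(X_{i2}-X_{i1})^\top\Big]^{-1}\sum_iq(X_{i1})\,[h_k(Y_{i2})-h_k(Y_{i1})]. \tag{4}
$$

We project $\widehat\theta$ onto a fixed ball containing the parameter space, and set it to zero if the matrix is singular. Unbiased estimation of an approximating polynomial is a known device (Lepski, Nemirovski and Spokoiny, 1999; Cai and Low, 2011). Ali (2026) obtains a rate of the same form for a functional of a Poisson mixture.

**Example 1 (Continued).** Let $m(s)=e^s/(1+e^s)$. Under strict exogeneity,

$$
\mathbb E\big[Y_2(1-Y_1)-e^{(X_2-X_1)^\top\theta_0}Y_1(1-Y_2)\,\big|\,X_1,X_2\big]=0,
$$

and GMM is root-$N$ consistent with two periods. Once feedback is allowed, no fixed panel length yields the rate $N^{-\epsilon}$ for any $\epsilon>0$.

Part (B) also covers $m(s)=s+s^3$, which belongs to the nonlinear regression class in Section 6 of BDG. No regularization scheme can give a polynomial rate in that model.

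Parts (A) and (B) rest on a quantitative form of Theorem 3.1. It says that an approximate solution of (2) must be approximately constant.

**Lemma 4.2 (One-period inequality).** *In the setting of Part (A), let $k=1$ and $\varepsilon_k=0$. In the setting of Part (B), let $k\ge1$ be any integer and $\varepsilon_k=k^{-k/4}$. There is $C$ such that, for all $\theta$ near $\theta_0$, all $\eta$ with $\|\eta\|<\infty$, and all integrable $b$,*

$$
\inf_c\big\langle|b(a)-c|\big\rangle+\big\langle\sup_J|\bar\eta_x'|\big\rangle\le C^k\Big(\big\langle|\bar\eta_x(a+x^\top\theta)-b(a)|\big\rangle+\varepsilon_k\|\eta\|\Big). \tag{5}
$$

We apply (5) once per period. This shows that a small change in $\omega$ can hide a change in $\theta$ of size $C^{-k}$, up to an error of size $C^k\varepsilon_k$ in the distribution of the data. With finitely-valued outcomes the error is zero. With normal or Poisson outcomes it is undetectable once $k$ is of order $\log N/\log\log N$.

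## A Proofs of Main Results

The proofs use three standard facts from analysis, stated as Lemmas B.1–B.3 in Appendix B.

### A.1 Preliminaries

Fix $\theta$ and a regular $\omega_0$, and take expectations under $(\theta,\omega_0)$. Let $\mathcal F_0$ be trivial. For $t\ge1$ let $\mathcal F_t=\sigma(Z^t,A)$ and $\mathcal G_t=\sigma(Z^{t-1},X_t,A)$. For a square-integrable function $\phi(Z^T)$, define

$$
\phi_t=\mathbb E[\phi\mid Z^t],\qquad V_t=\mathbb E[\phi\mid\mathcal F_t],\qquad D_t=\mathbb E[\phi\mid\mathcal G_t]-V_{t-1}.
$$

Given a history $Z^{t-1}=z$, put $\eta^z(y,x)=\phi_t(z,x,y)$ and $b^z(a)=V_{t-1}(z,a)$. At $(X_t,A)=(x,a)$, iterated expectations give

$$
\bar\eta^z_x(a+x^\top\theta)-b^z(a)=D_t-\mathbb E[V_t-\phi_t\mid\mathcal G_t]. \tag{6}
$$

Let $\Xi_r$ be the set of sums $\xi=\sum_{t=1}^T\xi_t$ in which $\xi_t$ is $\mathcal G_t$-measurable, $\mathbb E[\xi_t\mid\mathcal F_{t-1}]=0$ and $|\xi_t|\le r$. Suppose $r\le1/(4T)$. Multiply $\pi$ by $1+\xi_1$, and multiply $g_t$ by

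$$
1+\frac{\xi_t}{1+\xi_1+\dots+\xi_{t-1}} .
$$

The result is a regular nuisance parameter $\omega_\xi$ with $\|\omega_\xi-\omega_0\|_\infty\le2r\|\omega_0\|_\infty$. The factors telescope, so (1) is multiplied by $1+\xi$. Hence the density of $Z^T$ is multiplied by $1+\mathbb E[\xi\mid Z^T]$.

Nuisance scores have the form $\mathbb E[\xi\mid Z^T]$ with square-integrable $\xi_t$, and those with bounded $\xi_t$ are dense among them. Since $\mathbb E[\phi\xi]=\sum_t\mathbb E[D_t\xi_t]$, a mean-zero $\phi$ is orthogonal to all nuisance scores exactly when every $D_t$ vanishes. This is the characterization of BDG.

### A.2 Proof of Theorem 2.1

Take $\theta=\theta_0$ and write $\ell_t=\ell(Y_t\mid S_t)$. The score for $\theta$ is $\mathbb E[\sum_tX_t\ell_t\mid Z^T]$. If $\|\eta\|<\infty$, then for almost every $x$ the function $\bar\eta_x$ is absolutely continuous on $\mathcal A+x^\top\theta_0$, with

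$$
\bar\eta_x'(s)=\int\eta(y,x)\,\ell(y\mid s)f(y\mid s)\,d\mu(y). \tag{7}
$$

This follows from Fubini's theorem, which applies by the Cauchy–Schwarz inequality and Assumption 1.1.

**Part (A).** Let $\phi$ have mean zero and $D_t=0$ for all $t$. We show by backward induction that $V_t=\phi_t$. This holds at $t=T$.

Suppose it holds at $t$. For almost every history $z$, the conditional density of $(X_t,A)$ is bounded away from zero, so $\|\eta^z\|<\infty$. By (6), the pair $(\eta^z,b^z)$ satisfies (2). Hence $b^z$ is constant, and $V_{t-1}=\phi_{t-1}$.

Because $b^z$ is constant, (7) also gives $\mathbb E[\phi_t\ell_t\mid\mathcal G_t]=0$. Therefore $\mathbb E[\phi X_t\ell_t]=\mathbb E[\phi_tX_t\ell_t]=0$ for each $t$. The score is thus orthogonal to every such $\phi$, and $\mathcal I=0$.

Now fix a unit vector $e$ and $\epsilon>0$. Since $\mathcal I=0$, there is a bounded $\xi$ for which the submodel $\gamma\mapsto(\theta_0+\gamma e,\omega_{-\gamma\xi})$ has Fisher information at most $\epsilon^2$ at $\gamma=0$. This submodel is differentiable in quadratic mean. Indeed, $f$ is (van der Vaart, 1998, Lemma 7.6), and the property is preserved by forming (1) and integrating out $A$.

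The squared Hellinger distance between $\gamma=0$ and $\gamma=1/(\epsilon\sqrt N)$ is therefore at most $(1+o(1))/(4N)$. Le Cam's two-point bound gives $\liminf\sqrt N r_N(\rho)\ge c/\epsilon$ for an absolute constant $c>0$. Let $\epsilon\downarrow0$.

**Part (B).** Let $\phi$ be the vector (3) with $q(x)=x-\langle x\rangle$. It is square-integrable, has mean zero, and has $D_t=0$ for all $t$. By (7), $b$ has an absolutely continuous version, and the covariance of $\phi$ with the score is

$$
\Gamma(\omega)=\mathbb E_{\theta_0,\omega}\big[b'(A)\,q(X_1)(X_2-X_1)^\top\big].
$$

The information is nonsingular whenever $\Gamma(\omega)$ is, and the latter condition is open.

Since $b'$ is not almost everywhere zero, some density for $A$ that is bounded away from zero and infinity gives $\mathbb E[b'(A)]\ne0$. Let $\omega^*$ combine this density with covariates that are uniform, independent over time, and independent of $A$. Then $\Gamma(\omega^*)=-\mathbb E[b'(A)]\operatorname{Var}(X_1)$ is nonsingular.

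Along the segment from any regular $\omega$ to $\omega^*$, the determinant of $\Gamma$ is a nonzero polynomial. It has finitely many zeros, which proves density. ∎

### A.3 Proof of Theorem 3.1

Sufficiency in Part (A) was shown in the text. For necessity, let $(\eta,b)$ satisfy Definition 2.1.

Let $U_0$ be the range of $x^\top\theta_0$. When $X$ is uniform, $X^\top\theta_0$ has a density that is locally bounded away from zero on the interior of $U_0$. Average $\eta(y,X)$ given $X^\top\theta_0=u$. This does not increase the norm, and it yields functions $\eta_u(y)$ with $\bar\eta_u(a+u)=b(a)$ for almost all $(a,u)$.

**Finitely-valued outcomes.** Let $\mathcal P$ be the linear span of the outcome probabilities, viewed as functions of $s$. It is finite-dimensional and contains the constants. For almost all $u$ in an interval, $b(\cdot-u)$ agrees on $\mathcal A+u$ with an element of $\mathcal P$. We use only this fact and the nonconstancy of $b$. In particular, $b$ has an analytic version.

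Choose an interior point $u_1$ of that interval, and a short compact interval $I$ in the interior of $\mathcal A+u_1$. The space $\mathcal P|_I$ is closed, so it contains $b(\cdot-u)$ for all $u$ near $u_1$. Differentiating in $u$ shows that it contains every derivative of $b(\cdot-u_1)$.

These derivatives and the constants span a finite-dimensional space that is invariant under differentiation and contains a nonconstant function. If differentiation has a nonzero eigenvalue $\kappa$ on the complexified space, that space contains $e^{\kappa s}$. Otherwise it consists of polynomials, and so contains $s$. In either case the resulting identity extends from $I$ to $J$ by analyticity.

**Normal and Poisson outcomes.** By Lemma B.1, after changing $b$ on a null set, there are entire functions $F_u$ such that for almost every $u\in U_0$,

$$
F_u(m(a+u))=b(a)\ \text{ for all }a\in\mathcal A,\qquad |F_u(\tau)|\le n(u)e^{C|\tau|^2}. \tag{8}
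$$

Here $n$ is locally integrable on the interior of $U_0$.

*Step 1: the link is analytic.* Let $\varrho$ be a smooth probability density supported in $(-\delta,\delta)$. Define

$$
\tilde F(\tau,u)=\int\varrho(u-u')F_{u'}(\tau)\,du',\qquad \tilde b(a)=\int\varrho(e)\,b(a+e)\,de,
$$

for $u$ and $a$ at distance more than $\delta$ from the endpoints of $U_0$ and $\mathcal A$. Both $\tilde F$ and $\partial_u\tilde F$ are entire in $\tau$.

At $\tau=m(a+u)$ we have $\tilde F(\tau,u)=\tilde b(w(\tau)-u)$, and hence $\partial_\tau\tilde F=-w'\,\partial_u\tilde F$. For small $\delta$ the function $\tilde b$ is nonconstant, so $\partial_u\tilde F(\cdot,u)$ is not identically zero. The continuous function $w'$ therefore agrees with a meromorphic function on the corresponding interval, and is analytic there.

As $u$ and $\delta$ vary, these intervals cover the interior of $m(J_0)$. So $w$ and $m$ are analytic in the interiors of $m(J_0)$ and $J_0$. By (8), $b$ is analytic in the interior of $\mathcal A$.

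*Step 2: $b$ is entire.* We use an argument of Hartogs type. Fix interior points $a_0\in\mathcal A$ and $u_0\in U_0$, and let $\tau_0=m(a_0+u_0)$. Let $R$ be the radius of convergence of $b$ at $a_0$, and expand

$$
\Phi(\tau,u):=b(w(\tau)-u)=\sum_{j\ge0}c_j(u)(\tau-\tau_0)^j .
$$

For each $R'<R$ there is $r>0$ such that $\Phi$ is holomorphic and bounded for $|\tau-\tau_0|<r$ and $|u-u_0|<R'$. Thus $|c_j(u)|\le Cr^{-j}$ on the latter disc.

For almost every real $u$ near $u_0$, the $c_j(u)$ are the Taylor coefficients of $F_u$. By (8) and Cauchy's estimate at radius $\sqrt j$, the $L^1$ norm of $c_j$ on a short real interval is at most $C^jj^{-j/2}$ for $j\ge1$. Lemma B.2 then gives $|c_j|^{1/j}\to0$ locally uniformly on $|u-u_0|<R$. Hence $\Phi$ extends holomorphically to $\mathbb C\times\{|u-u_0|<R\}$.

It follows that $b$ has radius of convergence at least $R$ at $w(\tau)-u_0$, for every complex $\tau$ near $\tau_0$. These points fill a neighborhood of $a_0$. If $R$ were finite, the circle of convergence would contain a singular point, and the radius would fall below $R$ as the center moved toward it. So $R=\infty$.

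Thus $b$ is entire and $\Phi$ is entire on $\mathbb C^2$. By analytic continuation along $m(J_0)$, we have $\Phi(\cdot,u)=F_u$ for almost every $u\in U_0$.

*Step 3: $w$ or $e^{\kappa w}$ is entire.* The function $w'=-\partial_\tau\Phi(\cdot,u_0)/\partial_u\Phi(\cdot,u_0)$ extends meromorphically to $\mathbb C$. Let $\Pi$ be its set of poles. Then $w$ continues along every path that avoids $\Pi$, and the identity $\Phi(\tau,u)=b(w(\tau)-u)$ persists. Any two branches of $w$ therefore differ by a period of $b$.

If $\Pi$ is empty, put $G=w$ and $B=b$. Then $F_u=B(G-u)$.

Suppose $\Pi$ is not empty. If $b$ had no nonzero period, $w$ would be single-valued with a pole. Near that pole $w$ takes all large values while $\Phi(\cdot,0)$ is bounded, so $b$ would be bounded and hence constant. Thus $b$ has a nonzero period.

A nonconstant entire function has a cyclic group of periods, say $(2\pi i/\kappa)\mathbb Z$. Write $b(s)=B(e^{\kappa s})$, with $B$ holomorphic and nonconstant on $\mathbb C\setminus\{0\}$. The function $G=e^{\kappa w}$ is single-valued off $\Pi$, and $B(G)=\Phi(\cdot,0)$ is entire.

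At a point of $\Pi$, the function $G'/G$ has a pole, so $G$ has a zero, a pole or an essential singularity there. In the last case the Casorati–Weierstrass theorem would make $B$ bounded, hence constant. A zero of $G$ makes $B$ bounded near $0$, and a pole makes it bounded near $\infty$, so zeros and poles cannot both occur.

After replacing $\kappa$ by $-\kappa$ if necessary, $G$ is entire and vanishes on $\Pi$, and $B$ is entire. We then have $F_u=B(e^{-\kappa u}G)$.

The residues of $\kappa w'$ are positive integers. Since $w'$ is real on a real interval, its poles come in conjugate pairs with conjugate residues. These two facts force $\kappa$ to be real.

*Step 4: $G$ has an unbiased estimator of finite norm.* Suppose first that $B$ is affine. Then $G$ is an affine function of $F_u$, with coefficients bounded in $u$. The same affine function of $\eta_u$ is unbiased for $G$. By completeness of the family $Q_\tau$, it does not depend on $u$. It is the required $h$.

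Suppose next that $B$ is not affine. For an entire function $F$, let $M(r,F)=\max_{|\tau|\le r}|F(\tau)|$ and $\operatorname{type}(F)=\limsup_{r\to\infty}r^{-2}\log M(r,F)$. We claim that

$$
\operatorname{type}(G)\le\tfrac12\operatorname{type}(F_u).
$$

If $B$ is a polynomial, then $|G|^2\le C(1+|F_u|)$, which proves the claim. If $B$ is transcendental, we use Pólya's (1926) inequality: for entire $F$ and $H$ with $H(0)=0$,

$$
M(r,F\circ H)\ge M\big(cM(r/2,H),F\big),
$$

where $c>0$ is an absolute constant. Apply it with $H=G-G(0)$. Since $M(r,B)$ exceeds every power of $r$ for large $r$, and $F_u$ has finite type, we obtain $\operatorname{type}(G)=0$.

Let $v(\tau)$ be the variance of $Q_\tau$, and let $\bar v$ be its maximum on $m(J_0)$. By Lemma B.1, $\operatorname{type}(F_u)\le1/(2v(m(a+u)))$ for almost all $(a,u)$. Hence $\operatorname{type}(G)\le1/(4\bar v)$, and

$$
|G(\tau)|\le C\exp\{|\tau-\tau_1|^2/(3\bar v)\}\quad\text{uniformly in }\tau_1\in m(J_0).
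$$

By Cauchy's estimate, the Taylor coefficients of $G$ at $\tau_1$ satisfy $|c_j|^2\le C\{2e/(3\bar vj)\}^j$. So $\sum_j|c_j|^2j!\,\bar v^j$ is bounded uniformly in $\tau_1$. Lemma B.1 and completeness give a single $h$ with $\bar h=G\circ m$ and bounded variance on $J_0$.

This last computation also proves the converse in Part (B). ∎

### A.4 Proof of Theorem 4.1

**Parts (A) and (B).** Take $k$ and $\varepsilon_k$ as in Lemma 4.2. Fix $\theta$ near $\theta_0$, with $\Delta=\|\theta-\theta_0\|\le1$. Expectations and norms $\|\cdot\|_p$ are taken under $(\theta,\omega_0)$. Define

$$
l_t=\frac{f(Y_t\mid A+X_t^\top\theta_0)}{f(Y_t\mid A+X_t^\top\theta)},\qquad L=\mathbb E\Big[\prod_{t=1}^Tl_t\,\Big|\,Z^T\Big]-1 .
$$

We first prove that, for every square-integrable $\phi(Z^T)$,

$$
|\mathbb E[\phi L]|\le C^k\Delta\sum_{t=1}^T\mathbb E|D_t|+C^k\varepsilon_k\|\phi\|_2. \tag{9}
$$

In Part (B), let $\mathcal E_t=\{|Y_1|\le k,\dots,|Y_t|\le k\}$. In Part (A), let $\mathcal E_t$ be the whole sample space. The following bounds hold in both cases.

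- On $\mathcal E_t$, we have $l_t\le C^k$ and $|l_t-1|\le C^k\Delta$.
- On $\mathcal E_{t-1}$, the density of $(X_t,A)$ given $Z^{t-1}$ lies between $C^{-k}$ and $C^k$.
- $\Pr(\mathcal E_T^c)^{1/4}\le C^k\varepsilon_k$, and $\|L\|_4\le C$.

The first two hold because $|\ell(y\mid s)|\le Ck$ for the relevant $y$ and all $s\in J$, and because $\omega_0$ is regular. The third follows from normal and Poisson tail bounds, and from $\mathbb E[l_t^4\mid\mathcal G_t]\le C$.

*Step 1: backward induction.* Suppose first that $\phi$ vanishes off $\mathcal E_T$. Then $V_t$ and $\phi_t$ vanish off $\mathcal E_t$. Put

$$
e_t=\mathbb E|V_t-\phi_t|,\qquad d=\sum_t\mathbb E|D_t|+\varepsilon_k\|\phi\|_2 .
$$

Let $R_t$ be the left-hand side of (5), evaluated at $(\eta^z,b^z)$ with $z=Z^{t-1}$. It vanishes off $\mathcal E_{t-1}$. Lemma 4.2, identity (6) and the lower bound on the conditional density give

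$$
\mathbb ER_t\le C^k(d+e_t).
$$

For $t\ge2$, the variable $\phi_{t-1}$ is the conditional mean of $b^z(A)$. The upper bound on the conditional density therefore gives $e_{t-1}\le C^k\,\mathbb ER_t$. Since $e_T=0$ and $T$ is fixed, induction yields

$$
e_t+\mathbb ER_t\le C^kd\quad\text{for all }t. \tag{10}
$$

*Step 2: the effect of changing $\theta$.* Telescoping the product of the $l_t$ gives

$$
\mathbb E[\phi L]=\sum_{t=1}^T\mathbb E\big[l_1\cdots l_{t-1}(l_t-1)V_t\big].
$$

Write $V_t=\phi_t+(V_t-\phi_t)$. The second piece contributes at most $C^k\Delta e_t$ in absolute value. For the first piece, at $(Z^{t-1},X_t,A)=(z,x,a)$,

$$
\mathbb E[(l_t-1)\phi_t\mid\mathcal G_t]=\bar\eta_x^z(a+x^\top\theta_0)-\bar\eta_x^z(a+x^\top\theta).
$$

So it contributes at most $C^k\Delta\,\mathbb ER_t$. By (10), $|\mathbb E[\phi L]|\le C^k\Delta d$.

For a general $\phi$, apply this bound to $\phi\mathbf 1_{\mathcal E_T}$. The truncation changes each $\mathbb E|D_t|$ by at most $2\|\phi\|_2\Pr(\mathcal E_T^c)^{1/2}$. It changes $\mathbb E[\phi L]$ by at most $\|\phi\|_2\|L\|_4\Pr(\mathcal E_T^c)^{1/4}$. This proves (9).

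*Step 3: separation.* From now on $C$ is the constant in (9). Fix $0<r\le1/(4T)$ with $2r\|\omega_0\|_\infty\le\rho$, and suppose $C^k\Delta\le r/2$. The choice

$$
\xi_t=\tfrac r2\big(\operatorname{sgn}D_t-\mathbb E[\operatorname{sgn}D_t\mid\mathcal F_{t-1}]\big)
$$

gives $\xi\in\Xi_r$ with $\mathbb E[\phi\xi]=\frac r2\sum_t\mathbb E|D_t|$. Hence (9) implies that, for every $\phi$,

$$
\mathbb E[\phi L]\le\sup_{\xi\in\Xi_r}\mathbb E[\phi\xi]+C^k\varepsilon_k\|\phi\|_2 .
$$

The right-hand side is the support function of the sum of $\{\mathbb E[\xi\mid Z^T]:\xi\in\Xi_r\}$ and the closed $L^2$ ball of radius $C^k\varepsilon_k$. That sum is convex and weakly compact, so by the separating hyperplane theorem it contains $L$. Thus some $\xi\in\Xi_r$ satisfies

$$
\|L-\mathbb E[\xi\mid Z^T]\|_2\le C^k\varepsilon_k .
$$

Relative to $(\theta,\omega_0)$, the data have density $1+L$ under $(\theta_0,\omega_0)$. They have density $1+\mathbb E[\xi\mid Z^T]\ge1/2$ under $(\theta,\omega_\xi)$. The $\chi^2$ divergence of the first distribution from the second is therefore at most $2C^{2k}\varepsilon_k^2$.

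In Part (A) we have $\varepsilon_k=0$, so the two distributions coincide for all small $\Delta$.

In Part (B), take $k=\lceil3\log N/\log\log N\rceil$ and $\Delta=rC^{-k}/2$, where we may assume $C>1$. The divergence is at most $N^{-3/2+o(1)}$. The total variation distance between the two distributions of the full sample thus tends to zero. The two-point bound gives $r_N(\rho)\ge\Delta/4$ for large $N$.

**Part (C).** The function $w$ is analytic in a complex neighborhood of $m(J)$. By Bernstein's theorem on polynomial approximation, $\sup_{m(J)}|w_k-w|\le C\gamma^k$ for some $\gamma<1$. Hence $|\bar h_k(s)-s|\le C\gamma^k$ on $J$. By Lemmas B.1 and B.3, the second moment of $h_k(Y_t)$ given $S_t$ is at most $C^kk!$.

Since $q(X_1)$ is predetermined in both periods, the vector

$$
q(X_1)\big[h_k(Y_2)-h_k(Y_1)-(X_2-X_1)^\top\theta\big]
$$

has mean $O(\gamma^k)$ and second moment $O(C^kk!)$, uniformly over the neighborhood.

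The matrix $\mathbb E[q(X_1)(X_2-X_1)^\top]$ is continuous in $(\theta,\omega)$, so it is uniformly nonsingular for small $\rho$. By Chebyshev's inequality, its sample analog has a bounded inverse outside an event of probability $O(1/N)$. The risk of (4) is therefore at most

$$
C\big(\gamma^k+C^k\sqrt{k!/N}+1/N\big).
$$

Our choice of $k$ gives $k!\le\sqrt N$ and $C^k=N^{o(1)}$, so the first term dominates. ∎

## B Proofs of auxiliary results

### B.1 Three facts from analysis

**Lemma B.1.** *Let $Q_\tau$ be as in Example 1, with variance $v(\tau)$.*

*(i) If $h\in L^2(Q_{\tau_1})$, then $F(\tau)=\int h\,dQ_\tau$ extends to an entire function $\sum_jc_j(\tau-\tau_1)^j$, and*

$$
\sum_j|c_j|^2j!\,v(\tau_1)^j=\int h^2dQ_{\tau_1},\qquad |F(\tau)|^2\le e^{|\tau-\tau_1|^2/v(\tau_1)}\int h^2dQ_{\tau_1}.
$$

*Every real power series for which the sum is finite arises in this way.*

*(ii) Suppose $\mathcal A+u\subset J$, and let $\tau_1$ be the value of $m$ at the midpoint of $\mathcal A+u$. Then $\int h^2dQ_{\tau_1}\le C\int_{\mathcal A}\int h^2\,dQ_{m(a+u)}\,da$.*

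*Proof.* Let $(H_j)$ be the orthonormal Hermite or Charlier basis of $L^2(Q_{\tau_1})$. Its generating function is

$$
\frac{dQ_\tau}{dQ_{\tau_1}}=\sum_j\frac{(\tau-\tau_1)^j}{\sqrt{j!\,v(\tau_1)^j}}\,H_j .
$$

Part (i) follows from Parseval's identity and the Cauchy–Schwarz inequality.

For (ii), let $\tau_-\le\tau_1\le\tau_+$ lie in $m(J)$. The density of $Q_{\tau_1}$ is at most a constant times that of $Q_{\tau_+}$ for $y\ge0$, and at most a constant times that of $Q_{\tau_-}$ for $y\le0$. Average over $\tau_-$ and $\tau_+$ in the images of the two halves of $\mathcal A+u$. ∎

**Lemma B.2.** *Let $\Omega\subset\mathbb C$ be bounded, open and connected. Let it contain a compact set $\Gamma$ and a nondegenerate compact real interval $I$. There are $C$ and $\alpha\in(0,1)$ such that every bounded holomorphic function $H$ on $\Omega$ satisfies*

$$
\sup_\Gamma|H|\le C\,\|H\|_{L^1(I)}^\alpha\big(\sup_\Omega|H|\big)^{1-\alpha}.
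$$

*Proof.* Normalize $\sup_\Omega|H|=1$. Cauchy's estimate bounds $H'$ on $I$, so $\sup_I|H|^2\le C\|H\|_{L^1(I)}$. The two-constants theorem (Ransford, 1995, Section 4.3) gives $|H(\zeta)|\le(\sup_I|H|)^{\nu(\zeta)}$, where $\nu$ is the harmonic measure of $I$ in $\Omega\setminus I$. The function $\nu$, set equal to one on $I$, is positive and continuous on $\Omega$. It is therefore bounded below on $\Gamma$. ∎

**Lemma B.3.** *Let $P$ be a polynomial of degree at most $k$, with $k\ge1$. On any fixed disc, $|P|+|P'|\le C^k\|P\|_{L^1(I)}$. The bound is uniform over intervals $I\subset m(J)$ with length bounded below.*

*Proof.* Expand $P$ in the Legendre polynomials of $I$. The $j$th coefficient is at most $C(j+1)\|P\|_{L^1(I)}$, and the $j$th polynomial is at most $C^j$ on a fixed disc. Cauchy's estimate then bounds $P'$. ∎

### B.2 A polynomial inequality

In the rest of this appendix, $\|\cdot\|_1$ is the norm of $L^1(\mathcal A)$.

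**Lemma B.4.** *Let $m$ be as in Theorem 4.1(B), and let $U$ be a nondegenerate compact interval with $\mathcal A+U\subset J$. There is $C$ such that, for every $k\ge1$, every $b\in L^1(\mathcal A)$ and every measurable family $(P_u)_{u\in U}$ of polynomials of degree at most $k$,*

$$
\inf_c\|b-c\|_1\le C^k\delta,\qquad\text{where}\quad\delta=\int_U\delta_u\,du,\quad\delta_u=\|P_u(m(\cdot+u))-b\|_1 .
$$

*Proof.* There is nothing to prove if $b$ is constant. Otherwise, subtract a constant and rescale so that $\inf_c\|b-c\|_1=\|b\|_1=1$. We may assume $\delta\le1$.

Call a quantity *small* if it is at most $C^k\delta^\alpha$, where $C$ and $\alpha>0$ depend only on $m$, $\mathcal A$ and $U$. It suffices to show that $\inf_c\|b-c\|_1$ is small, since this gives $\delta\ge C^{-k/\alpha}$. By Lemma B.3,

$$
|P_u|\le C^k(1+\delta_u)\quad\text{on any fixed disc.} \tag{11}
$$

*Case 1: $m$ has a pole $s_*$.* Choose distinct interior points $u_1^0,u_2^0$ of $U$ such that, with $e=u_1^0-u_2^0$, neither of the points $s_*\pm e$ is a pole. Choose $r_0>0$ such that $s_*$ is the only pole within distance $r_0$ of $s_*$, and such that $|m|$ is bounded, by $R_0$ say, within distance $2r_0$ of $s_*\pm e$.

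Fix $R\ge\max(4R_0,\sup_J|m|)$ so large that $m$ maps the compact set

$$
\Gamma=\{s:|s-s_*|\le r_0,\ |m(s)|=R\}
$$

onto the circle $|\tau|=R$.

For $i=1,2$, pick $u_i$ in a fixed short interval around $u_i^0$ with $\delta_{u_i}\le C\delta$, and write $P_i=P_{u_i}$. Consider

$$
H(s)=P_1(m(s))-P_2(m(s-u_1+u_2)).
$$

Its $L^1$ norm is at most $C\delta$ on a fixed interval $I$ in the interior of $\mathcal A+u_1^0$.

The poles of $m$ and $m(\cdot-e)$ are discrete. So there is a bounded connected open set $\Omega\supset\Gamma\cup I$ whose closure avoids them. If the intervals around the $u_i^0$ are short enough, then $H$ is holomorphic on $\Omega$, and $|H|\le C^k$ there by (11). Lemma B.2 shows that $\sup_\Gamma|H|$ is small.

Let $o_i(r)=\max_{|\tau|,|\tau'|\le r}|P_i(\tau)-P_i(\tau')|$. This maximum is attained on the circle of radius $r$. For $s\in\Gamma$ we have $|m(s-u_1+u_2)|\le R_0$. Therefore

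$$
o_1(R)\le o_2(R_0)+2\sup_\Gamma|H|\le\tfrac12o_2(R)+2\sup_\Gamma|H|,
$$

where the second inequality follows from Schwarz's lemma and $R\ge4R_0$.

The same argument applies with the indices exchanged. Combining the two inequalities shows that $o_1(R)$ is small. So is $\inf_c\|b-c\|_1\le\delta_{u_1}+Co_1(R)$.

*Case 2: $m$ is entire.* We first show that there are $s_1,s_2\in\mathbb C$ with

$$
m(s_1)=m(s_2),\qquad m'(s_2)\ne0,\qquad m'(s_1)\ne m'(s_2). \tag{12}
$$

Whenever the first two conditions hold, there is a holomorphic $\psi$ near $s_1$ with $\psi(s_1)=s_2$ and $m\circ\psi=m$. If (12) never holds, every such $\psi$ has $\psi'\equiv1$, so $s_2-s_1$ is a period of $m$.

Near a critical point this would give arbitrarily small periods, so $m$ has no critical point. Hence $m$ is injective modulo its group of periods. It is then either injective on $\mathbb C$, or an injective function of $e^{\kappa s}\in\mathbb C\setminus\{0\}$. The injective holomorphic functions are $\alpha+\beta\zeta$ on $\mathbb C$, and $\alpha+\beta\zeta^{\pm1}$ on $\mathbb C\setminus\{0\}$. Both cases are excluded by hypothesis.

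So (12) holds for some pair. Fix the corresponding $\psi$ on a closed disc $\mathcal D$ centered at $s_1$, and note that $\psi'(s_1)\ne1$.

Pick $u_0\in U$ with $\delta_{u_0}\le C\delta$, and put $b_0(a)=P_{u_0}(m(a+u_0))$. This function is entire and bounded by $C^k$ on fixed discs. The entire function

$$
H_u(a)=P_u(m(a+u))-b_0(a)
$$

satisfies $\|H_u\|_1\le\delta_u+C\delta$. By (11) and Lemma B.2, its supremum on any fixed disc is at most $C^k(\delta_u+\delta)^\alpha(1+\delta_u)^{1-\alpha}$. By Hölder's inequality, the integral of this bound over $U$ is small.

For $s\in\mathcal D$, define

$$
W(s,u)=b_0(s-u)-b_0(\psi(s)-u).
$$

Since $m\circ\psi=m$, we have $W(s,u)=H_u(\psi(s)-u)-H_u(s-u)$ for $u\in U$. So $W(s,\cdot)$ is small in $L^1(U)$, uniformly in $s$. It is also entire and bounded by $C^k$ on fixed discs. By Lemma B.2 it is small on any fixed disc, uniformly in $s\in\mathcal D$.

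Cauchy's estimates now show that

$$
\big(\partial_s+\psi'(s_1)\partial_u\big)W(s_1,u)=\big(1-\psi'(s_1)\big)\,b_0'(s_1-u)
$$

is small for $u$ in any fixed disc. Hence $\sup_{\mathcal A}|b_0'|$ is small. Since $\|b-b_0\|_1\le C\delta$, so is $\inf_c\|b-c\|_1$. ∎

### B.3 Proof of Lemma 4.2

The set $\mathcal X$ contains a ball and $\theta_0\ne0$. So there is a nondegenerate compact interval $U$ on which the density of $X^\top\theta$, for uniform $X$, is bounded away from zero uniformly in $\theta$ near $\theta_0$.

Write $|p|_J=\sup_J(|p|+|p'|)$. We construct functions $p_x$ on $J$ such that

$$
\big\langle|\bar\eta_x-p_x|_J\big\rangle\le C^k\varepsilon_k\|\eta\|, \tag{13}
$$

$$
\inf_c\|b-c\|_1\le C^k\big\langle|p_x(a+x^\top\theta)-b(a)|\big\rangle, \tag{14}
$$

$$
|p_x-c|_J\le C^k\|p_x(\cdot+x^\top\theta)-c\|_1\quad\text{for every constant }c. \tag{15}
$$

These inequalities imply (5). Indeed, (13) and (14) bound its first term. Applying (15) at the minimizing constant, and using (13) again, bounds its second term.

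**Normal and Poisson outcomes.** By Lemma B.1, $\bar\eta_x=F_x\circ m$ with $F_x$ entire. Let $P_x$ be the Taylor polynomial of $F_x$ of degree $k$, centered at the point $\tau_1$ of Lemma B.1(ii) for $u=x^\top\theta$. Put $p_x=P_x\circ m$.

By Lemma B.1 and the Cauchy–Schwarz inequality, the left-hand side of (13) is at most $C^k\|\eta\|/\sqrt{k!}$. This proves (13). For (14), apply Lemma B.4 to the conditional mean of $P_X$ given $X^\top\theta=u$, and use Jensen's inequality. Lemma B.3 gives (15).

**Finitely-valued outcomes.** Take $p_x=\bar\eta_x\in\mathcal P$, so that (13) is trivial. No nonzero element of $\mathcal P$ vanishes on an interval. Compactness of the unit sphere of $\mathcal P$ and of the set of shifts then gives (15).

For (14), define

$$
\mathfrak n(b)=\int_U\ \inf_{p\in\mathcal P}\|p(\cdot+u)-b\|_1\,du .
$$

This is a continuous seminorm on $L^1(\mathcal A)$. It vanishes on constants, and it is at most a constant times $\langle|p_x(a+x^\top\theta)-b(a)|\rangle$.

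Suppose $b=p(\cdot+u_0)$, with $u_0\in U$ and $p\in\mathcal P$ nonconstant. Then $\mathfrak n(b)>0$, since otherwise the argument for finitely-valued outcomes in Section A.3 would make the model additive or multiplicative. By compactness of $U$ and of the unit sphere of $\mathcal P$ modulo constants,

$$
\inf_c\|b-c\|_1\le C\,\mathfrak n(b)
$$

for all $b$ of the form $p(\cdot+u_0)$.

A general $b$ lies within distance $\mathfrak n(b)/|U|$ of a function of this form. The same inequality therefore holds for all $b$, with a larger constant. This proves (14). ∎
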